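# Bayesian Average Control with Censored Observations: Optimal Learning Rates without Exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a decision censors the data it generates, as a stock level censors demand, a controller that optimizes against its current beliefs may stop learning. Whether this happens to the myopic inventory policy has been known only for special demand models. We study the Bayesian average policy, which solves the control problem for the posterior predictive distribution in each episode and never explores. We show that it keeps learning when the cost is convex and the observations reveal its slope at the decision taken. For the censored newsvendor, its Bayes regret over $T$ periods is at most $\sqrt{hb\,\mathrm{Var}(u^*)\,T}$ under every prior, where $h,b$ are the unit costs and $u^*$ is the optimal order. In the worst case no policy improves this by more than a constant factor. With a Dirichlet prior, or with the Kaplan–Meier estimator, the orders converge almost surely and the regret is $O(\sqrt{T\ln^3T})$ for every bounded demand distribution. For the Kaplan–Meier policy, convergence was previously known only for discrete demand and without a rate. We also prove a square-root regret bound for multistage convex problems with finitely supported noise.

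## 1 Introduction

A controller facing an unknown noise distribution must learn while it acts. In many applications the action also limits what can be learned. A retailer records sales, so a stock level hides the size of every demand that exceeds it. The simplest response is the *myopic* one: form a predictive distribution from the available data, act optimally for it, and repeat.

The Bayesian inventory literature shows that this is not exactly optimal. A newsvendor should stock more than the myopic quantity in order to acquire information (Harpaz et al., 1982; Lariviere and Porteus, 1999; Ding et al., 2002). The optimal policy, however, solves a dynamic program over posteriors and is tractable only for special families. There is also reason to distrust the myopic substitute, since in bandit and pricing problems it can keep a wrong action forever (Rothschild, 1974; Harrison et al., 2012).

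Methods with distribution-free guarantees accordingly depart from the myopic rule. They use stochastic gradient steps (Huh and Rusmevichientong, 2009), planned experiments (Besbes and Muharremoglu, 2013), or deliberately biased estimates (Lyu et al., 2024; Han et al., 2026). The optimal worst-case regret of the censored newsvendor is known in this way to have order $\sqrt T$. Han et al. (2026) also report that plain dynamic programming on censored data can become trapped at a low stock level.

In this paper, we ask whether the myopic policy itself learns at the optimal rate. Our starting point is the episodic approach of Shapiro et al. (2023), who average the Bellman equation over the posterior and solve it again in each episode. They assume that the noise is fully observed, so that exploration has no value, and they do not consider censoring. We show that their averaging principle survives censoring. A minimizer of the Bayesian average cost has zero predicted slope. If the true slope is far from zero and is observed, the posterior must move. If it is close to zero, convexity shows that the decision is already good.

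Two earlier works are closest. Besbes et al. (2022) find that the myopic Bayesian newsvendor loses little, but their analysis is confined to Weibull demand with its conjugate prior. Huh et al. (2011) study the myopic policy based on the Kaplan–Meier estimator. They prove convergence for discrete demand, give no rate, and support convergence for general demand by experiments. More recently, Kumar and Mouchtaki (2026) characterized the worst-case regret of a Kaplan–Meier decision made from a given censored data set. That analysis does not cover censoring levels generated by the policy. To our knowledge, the cases of a general prior and of a general demand distribution have both remained open.

Our arguments draw on several known ideas. That a Bayesian expects to be calibrated is due to Dawid (1982). Regret has been bounded through martingales in full-information online learning (Abernethy et al., 2009) and through information gain for posterior sampling (Russo and Van Roy, 2016). The inflated risk sets in our proof of Proposition 4 appear in Thomas and Grunkemeier (1975).

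Our results are the following.

- For one-stage convex problems with an observed subgradient, the Bayesian average policy has Bayes regret $O(\sqrt T)$ under every prior, and $O(\ln T)$ under quadratic growth. For the newsvendor, we deduce that the largest possible gain from exploration has order exactly $\sqrt T$.
- For the Dirichlet and Kaplan–Meier policies, we prove almost sure convergence and a regret bound that is optimal up to logarithms, for every bounded demand distribution. The bound extends to storable goods.
- For multistage convex problems with finitely supported noise and observed slopes, we prove a square-root regret bound. This covers lost-sales systems with lead times.

Section 2 describes the model and the policy. Section 3 treats general priors. Section 4 treats the Dirichlet and Kaplan–Meier policies, and Section 5 concludes. Two auxiliary lemmas are proved in the appendices.

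## 2 Episodic Bayesian Control with Censored Observations

There are $T$ episodes of $H$ stages. Each starts from the same state $x_1$ and evolves by
$$x_{i+1}=f(x_i,u_i,\xi_i),\qquad u_i\in\mathcal U,$$
with stage cost $c(x_i,u_i,\xi_i)$. Given the parameter $\theta$, all noise variables are independent with law $P_\theta$. The controller sees only $o(x_i,u_i,\xi_i)$, which together with $(x_i,u_i)$ determines $x_{i+1}$.

Let $J(\pi,P)$ be the expected cost of an episode under policy $\pi$ and noise law $P$. Let $J^*(P)$ be its infimum over nonanticipative policies that see the past noise in full.

The parameter has a prior $\nu$ on a Borel space. Let $\mathcal F_t$ be generated by the observations of the first $t$ episodes, and let $\bar P_t=\mathbb E[P_\theta\mid\mathcal F_t]$ be the predictive law. The Bayesian average Bellman equation for episode $t$ is
$$V_i(x)=\min_{u\in\mathcal U}\mathbb E_{\xi\sim\bar P_{t-1}}\big[c(x,u,\xi)+V_{i+1}(f(x,u,\xi))\big],\qquad V_{H+1}=0.\tag{1}$$
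We assume that the minima are attained and that minimizers are selected measurably.

> **Algorithm 1 (Bayesian average policy).** For $t=1,2,\dots$:
>
> **Step 1:** solve (1) to obtain a policy $\pi_t$.
>
> **Step 2:** apply $\pi_t$ for one episode and update the posterior with the censored observations.

The regret and the Bayes regret are
$$R_T(\theta)=\mathbb E_\theta\sum_{t=1}^T\big[J(\pi_t,P_\theta)-J^*(P_\theta)\big],\qquad \bar R_T=\int R_T(\theta)\,\nu(d\theta).$$
Every policy has nonnegative regret. Hence $\bar R_T$ also bounds what the Bayes optimal policy can gain over Algorithm 1.

The *censored newsvendor* is the case $H=1$ with demand $D\ge0$ and
$$c(u,D)=h(u-D)^++b(D-u)^+,\qquad o(u,D)=\big(\min\{D,u\},\mathbf 1\{D>u\}\big),$$
where $h,b>0$. Put $\kappa=b/(h+b)$. Algorithm 1 orders the smallest $\kappa$-quantile of $\bar P_{t-1}$.

For continuous demand, the indicator of lost sales is almost surely determined by the sales. With atoms it cannot be dropped. For example, let $h=b$ and $D\in\{\frac12,1\}$, with $P_\theta(D=1)$ equal to $0.6$ or $0.3$ with equal prior probabilities. The myopic order is $\frac12$, sales alone reveal nothing, and the regret is linear.

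## 3 Regret Analysis

### 3.1 One-stage problems

Let $H=1$. Write $u_t$ for the decision in episode $t$, and put $r(u,\theta)=J(u,P_\theta)-J^*(P_\theta)$ and $r_t=\mathbb E\,r(u_t,\theta)$. Expectations in this subsection include the prior.

**Assumption 1.** (i) The set $\mathcal U$ is closed and convex, $c(\cdot,\xi)$ is convex, and costs and decisions are integrable. There is an optimal decision $u^*=u^*(\theta)$ with $\rho_0:=\mathbb E\|u^*-\mathbb Eu^*\|^2<\infty$.

(ii) For each $t$ there is a bounded $\mathcal F_t$-measurable subgradient $g_t$ of $c(\cdot,\xi_t)$ at $u_t$ such that
$$\langle\mathbb E[g_t\mid\mathcal F_{t-1}],u-u_t\rangle\ge0\quad\text{for all }u\in\mathcal U,\tag{2}$$
and $\mathbb E\|g_t-\mathbb E[g_t\mid\mathcal F_{t-1}]\|^2\le\sigma^2$.

Condition (2) is the optimality condition for (1). It is automatic when the cost is Lipschitz and almost surely differentiable at each decision. The substance of (ii) is that $g_t$ is observed.

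**Proposition 1.** *Under Assumption 1, for every prior,*
$$r_t\le\sigma\sqrt{\rho_0/t},\qquad \bar R_T\le\sigma\sqrt{\rho_0T}.$$
*If also $r(u,\theta)\ge\frac\mu2\|u-u^*(\theta)\|^2$ for all $u$ and $\theta$, then $r_t\le6\sigma^2/(\mu t)$.*

**Proof.** Put $\bar u_t=\mathbb E[u^*\mid\mathcal F_t]\in\mathcal U$ and $\rho_t=\mathbb E\|u^*-\bar u_t\|^2$. By convexity, and since $g_t$ and $u_t$ are $\mathcal F_t$-measurable,
$$r_t\le\mathbb E\langle g_t,u_t-u^*\rangle=\mathbb E\langle g_t,u_t-\bar u_{t-1}\rangle+\mathbb E\langle g_t,\bar u_{t-1}-\bar u_t\rangle.$$
The first term is nonpositive by (2). Since $(\bar u_t)$ is a martingale, we may center $g_t$ in the second term, and $\mathbb E\|\bar u_t-\bar u_{t-1}\|^2=\rho_{t-1}-\rho_t$. The Cauchy–Schwarz inequality gives
$$r_t^2\le\sigma^2(\rho_{t-1}-\rho_t).\tag{3}$$
Thus $\sum_tr_t^2\le\sigma^2\rho_0$, which yields the bound on $\bar R_T$. The decision $u_{t+1}$ minimizes the expected cost given $\mathcal F_t$, and $u_t$ is a candidate. So $r_{t+1}\le r_t$, and the bound on $r_t$ follows.

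Under quadratic growth, $r_t\ge\mu\rho_{t-1}/2$. Then (3) gives $1/\rho_t\ge1/\rho_{t-1}+\mu^2/(4\sigma^2)$ as long as $\rho_t>0$. Hence $\rho_t\le4\sigma^2/(\mu^2t)$. For $t\ge2$ and $k=\lfloor t/2\rfloor\ge t/3$,
$$kr_t^2\le\sum_{s=k+1}^tr_s^2\le\sigma^2\rho_k\le\frac{4\sigma^4}{\mu^2k}.$$
For $t=1$, use $r_1^2\le\sigma^2\rho_0\le2\sigma^2r_1/\mu$. $\square$

### 3.2 Multistage problems

Let $c_H(\mathbf u,\boldsymbol\xi)$ be the total cost of a control sequence $\mathbf u\in\mathcal U^H$ along a noise path $\boldsymbol\xi$.

**Assumption 2.** (i) The noise takes $m$ values, $\mathcal U$ is convex, and $c_H(\cdot,\boldsymbol\xi)$ is convex.

(ii) The one-sided derivative of $c_H(\cdot,\boldsymbol\xi)$ at $\mathbf u$ in the direction $\mathbf v-\mathbf u$ is a function $d(\mathbf u,\mathbf o,\mathbf v)$, where $\mathbf o$ is the sequence of observations generated by $(\mathbf u,\boldsymbol\xi)$. Moreover $|d|\le B$ for $\mathbf u,\mathbf v\in\mathcal U^H$.

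Let $\delta_{x,u}(P,Q)$ be the total variation distance between the laws of $o(x,u,\xi)$ under $P$ and $Q$. The next lemma says that an optimal policy for a wrong model can be poor only if its own observations contradict that model.

**Lemma 1.** *Under Assumption 2, let $\pi$ solve (1) with a law $Q$ in place of $\bar P_{t-1}$. Then, for every $P$,*
$$J(\pi,P)-J^*(P)\le2B\,\mathbb E_P^\pi\sum_{i=1}^H\delta_{x_i,u_i}(P,Q).$$

**Proof.** Run $\pi$ in two systems with noises $\xi_i$ and $\xi_i'$ whose laws, given the joint past, are $P$ and $Q$. While all earlier observations agree, the two states and controls agree. In that case couple the next observations maximally, and draw each noise from its conditional law. The probability $\varepsilon$ that the observation sequences differ is at most the expected sum in the statement.

Let $\mathbf v$ be any nonanticipative control process for $\boldsymbol\xi$. For $s\in(0,1)$, the process $(1-s)\mathbf u'+s\mathbf v$ is nonanticipative in the second system, so it cannot improve on $\mathbf u'$. The probability space is finite, and letting $s\downarrow0$ gives $\mathbb E\,d(\mathbf u',\mathbf o',\mathbf v)\ge0$. By convexity,
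$$\mathbb E[c_H(\mathbf u,\boldsymbol\xi)-c_H(\mathbf v,\boldsymbol\xi)]\le\mathbb E[d(\mathbf u',\mathbf o',\mathbf v)-d(\mathbf u,\mathbf o,\mathbf v)]\le2B\varepsilon.$$
Take the supremum over $\mathbf v$. $\square$

Put $n=TH$, and let $\Gamma(\theta)$ be the Kullback–Leibler divergence of $P_\theta^{\otimes n}$ from $\int P_\vartheta^{\otimes n}\nu(d\vartheta)$.

**Proposition 2.** *Under Assumption 2,*
$$R_T(\theta)\le2BH\sqrt{n(2+\ln m)(1+\Gamma(\theta))}.$$
*For every prior, $\int\Gamma\,d\nu\le(m-1)\ln(n+1)$. For the uniform prior on the simplex, $\Gamma(\theta)\le(m-1)\ln(n+1)$ for every $\theta$.*

**Proof.** Assume $\Gamma=\Gamma(\theta)<\infty$. Number the stages $k=1,\dots,n$. Let $\mathcal G_k$ be generated by the first $k$ observations, and let $p_k$ be the predictive law given $\mathcal G_k$. Write $\delta_k$ for $\delta_{x,u}$ at the state and control of stage $k$.

Let $\mathbb M$ be the law of the observations averaged over the prior. The observations are a function of the noise, so their law under $\theta$ has divergence at most $\Gamma$ from $\mathbb M$. The chain rule and Pinsker's inequality give
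$$\mathbb E_\theta\sum_k\delta_k(P_\theta,p_{k-1})^2\le\Gamma/2.$$
Put $a_k=\|p_k-p_{k-1}\|_{TV}^2$. At stage $k$ the algorithm uses $p_{k'}$, where $k'$ is the end of the previous episode, and $\delta_k(p_{k-1},p_{k'})\le\sum_{k'<j<k}\sqrt{a_j}$. By Lemma 1 and Cauchy–Schwarz,
$$R_T(\theta)\le2B\sqrt n\,\Big[\sqrt{\Gamma/2}+(H-1)\big(\mathbb E_\theta\textstyle\sum_ka_k\big)^{1/2}\Big].\tag{4}$$

Under $\mathbb M$, the sequence $(p_k)$ is a martingale. The conditional mean of $\mathrm{KL}(p_k\|p_{k-1})$ therefore equals the expected decrease in the entropy of $p_k$. By Pinsker's inequality,
$$\mathbb E_{\mathbb M}\Big[\sum_{j\ge k}a_j\,\Big|\,\mathcal G_k\Big]\le\beta:=1+\tfrac12\ln m.$$
Lemma 2 in Appendix A gives $\mathbb E_{\mathbb M}\exp(\sum_ka_k/(2\beta))\le2$. The variational formula for the divergence then gives $\mathbb E_\theta\sum_ka_k\le2\beta(\Gamma+\ln2)$. Substituting in (4) proves the first assertion.

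The vector of noise counts is sufficient for $\theta$ and takes at most $(n+1)^{m-1}$ values. This bounds the mutual information $\int\Gamma\,d\nu$. Under the uniform prior the count vector is uniformly distributed, which gives the pointwise bound. $\square$

### 3.3 Example: inventory control

We first apply Proposition 1 to the newsvendor and show that the result is sharp.

**Proposition 3.** *Consider the censored newsvendor.*

*(i) For every prior with $\mathbb ED<\infty$ and $\mathrm{Var}(u^*)<\infty$, Algorithm 1 has $\bar R_T\le\sqrt{hb\,\mathrm{Var}(u^*)\,T}$. If every $P_\theta$ is supported on $[0,1]$ with density at least $\mu$, then*
$$\bar R_T\le\frac{6hb}{(h+b)\mu}(1+\ln T).$$

*(ii) Let $T\ge\max\{h/b,b/h\}$. There is a prior with $\mathrm{Var}(u^*)=1/16$ under which every policy has Bayes regret at least $\sqrt{hbT}/32$. There is another under which Algorithm 1 has Bayes regret at least $\sqrt{hbT}/32$, while some policy has Bayes regret at most $2(h+b)$.*

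**Proof.** (i) Since $u_t$ is a $\kappa$-quantile of $\bar P_{t-1}$, there is an $\mathcal F_{t-1}$-measurable $\omega_t\in[0,1]$ such that
$$X_t=\mathbf 1\{D_t<u_t\}+\omega_t\mathbf 1\{D_t=u_t\}$$
has conditional mean $\kappa$. Then $g_t=(h+b)(X_t-\kappa)$ is an observed subgradient with conditional mean zero. Its variance is at most $(h+b)^2\kappa(1-\kappa)=hb$. The orders are integrable because $u_t\le\mathbb E[D_t\mid\mathcal F_{t-1}]/(1-\kappa)$.

If $F$ is the distribution function of $P_\theta$, then
$$r(u,\theta)=(h+b)\int_0^\infty\big[(F(z)-\kappa)^+\mathbf 1\{u>z\}+(\kappa-F(z))^+\mathbf 1\{u\le z\}\big]dz.\tag{5}$$
The density bound thus gives quadratic growth on $[0,1]$ with constant $(h+b)\mu$. Apply Proposition 1.

(ii) Put $\epsilon=\frac14\sqrt{\kappa(1-\kappa)/T}\le\frac14\min\{\kappa,1-\kappa\}$. Give equal prior weights to two laws $P_\pm$. They place mass $\kappa\pm\epsilon$ at $0$, mass $\frac{1-\kappa}2\mp\epsilon$ at $\frac12$, and mass $\frac{1-\kappa}2$ at a point $d_\pm>\frac12$. The optimal orders are $0$ and $\frac12$. By (5), the two regrets of any order sum to at least $(h+b)\epsilon/2$.

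Take $d_+=d_-=1$. Then
$$\mathrm{KL}(P_+\|P_-)\le\chi^2(P_+\|P_-)\le\frac{8\epsilon^2}{\kappa(1-\kappa)}=\frac1{2T}.$$
By Pinsker's inequality, the two laws of the history are within total variation $\frac12$. Each period therefore contributes at least $(h+b)\epsilon/8=\sqrt{hb/T}/32$ to the Bayes regret.

Now take $d_+=\frac34$ and $d_-=1$. Algorithm 1 never orders more than $\frac12$, so it never sees $d_\pm$, and the same lower bound applies to it. A policy that orders $1$ until it sees a demand above $\frac12$, and then orders optimally, has regret at most $2h/(1-\kappa)=2(h+b)$. $\square$

Next consider lost sales with lead time $L$, finitely supported demand, and orders in $[0,U]$. The stock evolves by $I_{i+1}=(I_i+u_{i-L}-D_i)^+$, and the state also records the outstanding orders. The total cost is
$$h\sum_{i=1}^HI_{i+1}+b\Big(\sum_{i=1}^H(D_i-u_{i-L})+I_{H+1}-I_1\Big),$$
which is convex in the orders. Its directional derivatives depend on demand only through the signs of $I_i+u_{i-L}-D_i$. Sales and the lost-sales indicator reveal these signs. Thus Assumption 2 holds with $B=(hH+2b)HU$, and Proposition 2 applies.

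## 4 The Dirichlet and Kaplan–Meier Policies

Proposition 3 averages over the prior. We now fix an arbitrary distribution function $F$ on $[0,1]$ and give a guarantee for $F$ itself.

### 4.1 The product-limit policy

Let $w_t$ be the stock at which $D_t$ is censored. For the newsvendor $w_t=u_t$. For use in Section 4.3, we allow any $w_t\ge u_t$ determined by the past. Put
$$Y_t(y)=\#\{s\le t:\min\{D_s,w_s\}\ge y\},$$
and let $N_t$ be the counting measure of the uncensored demands, namely those $D_s$ with $s\le t$ and $D_s\le w_s$.

Let $\alpha$ be a measure on $[0,1]$ with finite mass $a\ge0$. With the convention $0/0=0$, define
$$A_t(dy)=\frac{N_t(dy)+\alpha(dy)}{Y_t(y)+\alpha[y,1]},\qquad S_t(y)=e^{-A_t^c[0,y]}\prod_{y'\le y}\big(1-A_t\{y'\}\big)\quad(y<1).$$
Here $A_t^c$ is the continuous part of $A_t$. Set $S_t(1)=0$. The policy is
$$u_{t+1}=\min\{y:S_t(y)\le1-\kappa\}.\tag{6}$$

For $a>0$, $S_t$ is the predictive survival function under the Dirichlet process prior with parameter $\alpha$ (Susarla and Van Ryzin, 1976; Hjort, 1990). The adaptive choice of $w_t$ does not affect the likelihood, so (6) is Algorithm 1.

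For $a=0$, $S_t$ is the estimator of Kaplan and Meier (1958), with its unassigned mass placed at $1$. Then (6) is the policy of Huh et al. (2011), up to the convention used when the estimated quantile does not exist.

**Assumption 3.** The prior cumulative hazard $\gamma(z)=\int_{[0,z]}\alpha(dy)/\alpha[y,1]$ satisfies $\bar\gamma:=\int_0^1\gamma(z)\,dz<\infty$.

We have $\bar\gamma=1$ for uniform $\alpha$ and $\bar\gamma=0$ for $\alpha=0$. Below, $C$ denotes constants that depend only on $\kappa$ and $a$.

**Proposition 4.** *Under Assumption 3, let $F$ be any distribution function on $[0,1]$, and put $\Delta(z)=|F(z)-\kappa|$. Almost surely, the distance from $u_t$ to the set of optimal orders tends to zero. Moreover, for $T\ge3$,*
$$\mathbb E\sum_{t=1}^Tr(u_t,F)\le C(h+b)\Big[\bar\gamma+\int_0^1\min\Big\{T\Delta(z),\frac{\ln^3T}{\Delta(z)}\Big\}dz\Big]\le C(h+b)\big[\bar\gamma+\sqrt{T\ln^3T}\big].$$

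By Proposition 3(ii), this is optimal up to logarithms in the worst case. The same policy has regret $O(\ln^4T)$ if $F$ has a density bounded away from zero, and $O(\ln^3T)$ if $\inf_z\Delta(z)>0$.

### 4.2 Convergence and regret

In view of (5), we fix $z<1$ and count the orders on the wrong side of $z$. Orders that are too large correct themselves, because they produce data at level $z$. Orders that are too small produce no such data and need a different argument.

**Proof of Proposition 4.**

*Step 1: change of scale.* Put $\Lambda(y)=-\ln(1-F(y))$. Generate the demands as $D_t=\min\{y:\Lambda(y)\ge\tilde D_t\}$, with independent standard exponential variables $\tilde D_t$. Then $D_t\le y$ exactly when $\tilde D_t\le\Lambda(y)$. Put $\tilde w_t=\Lambda(w_t)$, and define $\tilde Y_t$ and $\tilde N_t$ from $(\tilde D_s,\tilde w_s)$ in the same way as $Y_t$ and $N_t$. For $\lambda\ge0$, let
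$$K_t^\lambda(x)=\prod_{s\le t:\ \tilde D_s\le\min\{\tilde w_s,x\}}\Big(1-\frac1{\tilde Y_t(\tilde D_s)+\lambda}\Big).$$

Suppose that $k$ uncensored demands equal $y$. Their transforms are almost surely distinct, and $\tilde Y_t$ takes the values $Y_t(y),\dots,Y_t(y)-k+1$ at them. Their factors therefore multiply to $1-k/(Y_t(y)+\lambda)$.

We compare these factors with those of $S_t$. For numbers in $[0,1]$ we have
$$\prod_ip_i\ge\prod_iq_i-\sum_i(q_i-p_i)^+.\tag{7}$$
Together with $e^{-s}\ge1-s$, this gives, for $y<1$,
$$K_t^0(\Lambda(y))-\int_{[0,y]}\frac{\alpha(dy')}{Y_t(y')+\alpha[y',1]}\ \le\ S_t(y)\ \le\ K_t^a(\Lambda(y)).\tag{8}$$

For an interval $I$, put $W_t(I)=\int_I\tilde Y_t(v)\,dv$ and $M_t(I)=\tilde N_t(I)-W_t(I)$. Lemma 3 in Appendix B shows that, for fixed $I=[v,x]$, $\eta\in(0,1]$, $q>0$ and either sign,
$$\mathbb P\big(\pm M_t(I)>\eta W_t(I)+q/\eta\ \text{ for some }t\big)\le e^{-q}.\tag{9}$$

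Fix $x\le x_0:=\ln\frac2{1-\kappa}$, and put $I_j=\{v\in[0,x]:\tilde Y_t(v)\le j\}$. This set is empty or is an interval with right endpoint $x$, and $W_t(I_j)\le\min\{j,t\}|I_j|$. For $\lambda>0$, the identity $\frac1{k+\lambda}=\sum_{j\ge k}\frac1{(j+\lambda)(j+\lambda+1)}$ gives
$$\int_{[0,x]}\frac{d\tilde N_t}{\tilde Y_t+\lambda}=x+\sum_{j\ge0}\frac{M_t(I_j)-\lambda|I_j|}{(j+\lambda)(j+\lambda+1)}.\tag{10}$$

*Step 2: orders that are too large.* Suppose $F(z)=\kappa+\Delta$ with $\Delta>0$. Define $x$ by $e^{-x}=1-\kappa-\Delta/2$, so that $x\le\min\{x_0,\Lambda(z)\}$. Take $\lambda=a+1$.

If $u_{t+1}>z$, then (8) gives $1-\kappa<S_t(z)\le K_t^\lambda(x)$. Since $1-s\le e^{-s}$,
$$\int_{[0,x]}\frac{d\tilde N_t}{\tilde Y_t+\lambda}<\ln\frac1{1-\kappa}\le x-\frac\Delta2.\tag{11}$$

For each $j\ge2$, apply (9) with the minus sign, $\eta=j^{-1/2}$ and $q=5\ln j$ to the intervals $[xk/j,x]$, $0\le k\le j$. Let $j_0$ be the largest $j$ for which one of these exceptional events occurs, with $j_0=1$ if there is none. Then $\mathbb Ej_0\le1+\sum_{j\ge2}(j+1)j^{-4}<2$.

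For $j>j_0$, a nonempty $I_j$ contains one of these intervals, with a remainder of length at most $x/j$. Since $\tilde Y_t\le j$ on $I_j$,
$$-M_t(I_j)\le x+x\sqrt j+5\sqrt j\ln j.$$

Let $k=\tilde Y_t(x)$, so that $I_j$ is empty for $j<k$. If $u_{t+1}>z$ and $k>j_0$, then (10) and (11) give
$$\frac\Delta2\le C\sum_{j\ge k}\frac{\ln j}{j^{3/2}}\le\frac{C\ln k}{\sqrt k}.$$
Hence $k\le k_0:=C\Delta^{-2}\ln^2(2/\Delta)$.

Thus $u_{t+1}>z$ always implies $\tilde Y_t(x)\le j_0+k_0$. In such a period, $\tilde Y_t(x)$ increases by one with conditional probability $e^{-x}\ge(1-\kappa)/2$. There can be at most $j_0+k_0+1$ of these increases. Consequently,
$$\mathbb E\,\#\{t\ge1:u_t>z\}\le C\Delta^{-2}\ln^2(2/\Delta).\tag{12}$$

*Step 3: orders that are too small.* Suppose $F(z)=\kappa-\Delta$ with $\Delta>0$. Put
$$x=\Lambda(z)\le x_0,\qquad\iota=4\ln T+2x_0,\qquad\ell=2+\ln T,\qquad\lambda=2\iota\ell/\Delta.$$
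We first show that adding $\lambda+1$ to every risk set would prevent an order at or below $z$.

Apply (9) with the plus sign and $q=4\ln T$ to the intervals $[xk/T,x]$ and the values $\eta=\lambda/(j+\lambda)$, for $0\le k,j\le T$. The event $\mathcal E_T$ that no exception occurs has probability at least $1-1/T$.

For $t\le T$, a nonempty $I_j$ is contained in one of these intervals, whose $W_t$-measure exceeds that of $I_j$ by at most $x$. With $j'=\min\{j,T\}$ and $\eta=\lambda/(j'+\lambda)$, we obtain on $\mathcal E_T$
$$M_t(I_j)\le\eta W_t(I_j)+2x+\frac{4\ln T}\eta\le\lambda|I_j|+\frac{\iota(j'+\lambda)}\lambda.$$
The sum in (10) is therefore at most
$$\frac\iota\lambda\Big(1+\sum_{j<T}\frac1{j+\lambda+1}\Big)\le\frac{\iota\ell}\lambda=\frac\Delta2.$$
Since $1-\frac1{s+1}\ge e^{-1/s}$ for $s>0$,
$$K_t^{\lambda+1}(x)\ge e^{-x-\Delta/2}\ge1-\kappa+\Delta/2.\tag{13}$$

We next bound the cumulative effect of this inflation. Define
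$$G_t=\int_{[0,\min\{x,\tilde w_{t+1}\}]}\frac{(\lambda+1)\,d\tilde N_t}{\tilde Y_t(\tilde Y_t+1)}+\int_{[0,\min\{z,w_{t+1}\}]}\frac{\alpha(dy)}{Y_t(y)+\alpha[y,1]}.$$
Suppose $u_{t+1}\le z$. Use (7), (8) and the inequality $\frac1k-\frac1{k+\lambda+1}\le\frac{\lambda+1}{k(k+1)}$ to get
$$1-\kappa\ge S_t(u_{t+1})\ge K_t^{\lambda+1}(\Lambda(u_{t+1}))-G_t\ge K_t^{\lambda+1}(x)-G_t.$$
Together with (13), this shows that on $\mathcal E_T$, for $t\le T$,
$$u_{t+1}\le z\quad\Longrightarrow\quad G_t\ge\Delta/2.\tag{14}$$

At each point in the two ranges of integration defining $G_t$, the corresponding risk count increases in period $t+1$ with conditional probability at least $1-\kappa$. Hence
$$(1-\kappa)\,\mathbb EG_t\le\mathbb E\Big[(\lambda+1)\int_{[0,x]}\frac{\tilde Y_{t+1}-\tilde Y_t}{\tilde Y_t(\tilde Y_t+1)}\,d\tilde N_t+\int_{[0,z]}\frac{Y_{t+1}(y)-Y_t(y)}{Y_t(y)+\alpha[y,1]}\,\alpha(dy)\Big].$$

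Sum over $0\le t<T$. The second integrals total at most $\gamma(z)+a\ell$. In the first integrals, the terms belonging to an uncensored observation $\tilde D_s\le x$ telescope to at most $1/\tilde Y_s(\tilde D_s)=1/(\tilde Y_{s-1}(\tilde D_s)+1)$. The exponential density equals its survival function, so
$$\mathbb E\sum_{s\le T}\frac{\mathbf 1\{\tilde D_s\le\min\{\tilde w_s,x\}\}}{\tilde Y_{s-1}(\tilde D_s)+1}=\mathbb E\int_0^x\sum_{s\le T}\frac{\tilde Y_s(v)-\tilde Y_{s-1}(v)}{\tilde Y_{s-1}(v)+1}\,dv\le x_0\ell.$$
Combining these bounds with (14) and $\mathbb P(\mathcal E_T^c)\le1/T$ yields
$$\mathbb E\,\#\{t\le T:u_t\le z\}\le1+\frac{2[(\lambda+1)x_0\ell+a\ell+\gamma(z)]}{(1-\kappa)\Delta}\le C\Big(\frac{\ln^3T}{\Delta^2}+\frac{\gamma(z)}\Delta\Big).\tag{15}$$

*Step 4: conclusion.* Insert (12) and (15) in (5), and use also the trivial bound $T$ on each count. In (12), either $\Delta\le1/T$ and the trivial bound suffices, or $\ln(2/\Delta)\le2\ln T$. This proves the regret bound.

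If $F(z)>\kappa$, then (12) shows that $u_t>z$ only finitely often, almost surely.

Now let $F(z)<\kappa$ and take $T=2^k$. By (15), Markov's inequality and the Borel–Cantelli lemma, almost surely for all large $k$ the event $\mathcal E_T$ holds and at most $T/4$ of the first $T$ orders are at or below $z$. For $T/2\le t\le T$, at least $t/2$ of the first $t$ orders then exceed $z$. By the strong law for bounded martingale differences, $Y_t(z)$ and $\tilde Y_t(x)$ are eventually at least $(1-\kappa)t/3$. Since $\lambda=O(\ln^2t)$,
$$G_t\le\frac{(\lambda+1)t}{\tilde Y_t(x)^2}+\frac a{Y_t(z)}\longrightarrow0.$$
By (14), eventually $u_t>z$. Applying these two conclusions to all rational $z$ proves convergence. $\square$

### 4.3 Extension to storable inventory

Suppose now that leftover stock is carried over, delivery is immediate, and the system starts empty. Demand lies in $[0,1]$. The policy orders up to the predictive quantile $u_t$, so the stock is
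$$w_t=\max\{u_t,(w_{t-1}-D_{t-1})^+\}.$$
A controller that knows $F$ can attain the optimal newsvendor cost in every period and cannot do better. The regret is therefore $\mathbb E\sum_tr(w_t,F)$. As in Huh and Rusmevichientong (2009), it remains to control the stock held above the target.

**Proposition 5.** *If $\mathbb E_FD\ge\mu_0>0$, then*
$$\mathbb E_F\sum_{t\le T}r(w_t,F)\le\frac2{\mu_0}\,\mathbb E_F\sum_{t\le T}r(u_t,F).$$
*Consequently, the regret bound of Proposition 4 holds for storable inventory with the extra factor $2/\mu_0$. So do the bounds of Proposition 3(i), for priors supported on such distributions.*

**Proof.** Let $\tau_s$ be the number of periods, starting with $s$, needed for cumulative demand to reach $1$. It is independent of $u_s$, and $\mathbb E_F\tau_s\le2/\mu_0$ by Wald's identity.

If $w_t>u_t$, let $s<t$ be the last period with $w_s=u_s$. Then $t-s<\tau_s$ and $u_t<w_t\le u_s$. By convexity, $r(w_t,F)\le r(u_t,F)+r(u_s,F)$. Hence $\sum_tr(w_t,F)\le\sum_s\tau_s\,r(u_s,F)$, which proves the inequality.

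Proposition 4 was proved for $w_t\ge u_t$. The proof of Proposition 3(i) also applies, because an observation censored at $w_t\ge u_t$ determines $g_t$. $\square$

## 5 Conclusions and Future Research

We have shown that the Bayesian average policy continues to learn under censoring when the problem is convex and its slope is observed. For the newsvendor, it attains the optimal worst-case order of Bayes regret under every prior. Its Dirichlet and Kaplan–Meier versions converge for every bounded demand distribution and have minimax regret up to logarithms.

Several questions remain. We do not know whether the logarithmic factors in Proposition 4 are needed, and that result assumes a known bound on demand. Proposition 2 requires finitely supported noise and a reset after each episode, and we do not claim that its dependence on $H$ and $m$ is sharp. It would also be useful to know how much error in the posterior or in the solution of (1) the policy can tolerate.

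## Appendix A: An exponential moment bound

The following is a form of the classical energy inequality (see Garsia, 1973).

**Lemma 2.** *Let $a_1,\dots,a_n\ge0$ be adapted to $(\mathcal G_k)$, with $\mathbb E[\sum_{j\ge k}a_j\mid\mathcal G_k]\le\beta$ for all $k$. Then $\mathbb E\exp(\sum_ka_k/(2\beta))\le2$.*

**Proof.** For each integer $p\ge1$,
$$\Big(\sum_ka_k\Big)^p\le p!\sum_{k_1\le\dots\le k_p}a_{k_1}\cdots a_{k_p}.$$
Sum over the last index, condition on the past at the preceding index, and repeat. This bounds the expectation by $p!\,\beta^p$. Now sum the exponential series. $\square$

## Appendix B: A maximal inequality under adaptive censoring

**Lemma 3.** *Inequality (9) holds.*

**Proof.** Fix $I=[v,x]$ and $\zeta\in[-1,1]$. Period $s$ contributes nothing to $\tilde N_t(I)$ or $W_t(I)$ unless $\min\{\tilde D_s,\tilde w_s\}\ge v$. Given the past and this event, $E=\tilde D_s-v$ is standard exponential. With $l=\min\{\tilde w_s,x\}-v$, the two contributions are $\mathbf 1\{E\le l\}$ and $\min\{E,l\}$. Moreover,
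$$\mathbb E\exp\big(\zeta\mathbf 1\{E\le l\}-(e^\zeta-1)\min\{E,l\}\big)=\int_0^le^\zeta e^{-e^\zeta y}\,dy+e^{-e^\zeta l}=1.$$
Thus $\exp(\zeta\tilde N_t(I)-(e^\zeta-1)W_t(I))$ is a nonnegative martingale in $t$ with mean one. Since $e^\zeta-1\le\zeta+\zeta^2$, it dominates $\exp(\zeta M_t(I)-\zeta^2W_t(I))$. The maximal inequality for nonnegative martingales, applied with $\zeta=\pm\eta$, gives (9). $\square$
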